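# A short proof of the Wang–Xiao theorem on the entire σₖ curvature flow in Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xiao proved that the $\sigma_k^{\alpha/k}$ flow of certain entire convex spacelike hypersurfaces exists for all time and converges, after rescaling, to a self-expander. We give a short proof that uses no boundary derivative estimates and only one curvature computation. The proof also constructs the self-expander, removes one hypothesis, and gives uniform convergence on $\mathbb R^n$ with a rate.

## 1. Introduction

Fix $1\le k\le n$ and $\alpha\ge1$, and put
$$A(t)=(1+(1+\alpha)t)^{1/(1+\alpha)},\qquad\text{so that } A'=A^{-\alpha}.$$
A smooth function $u$ on $\mathbb R^n$ is *spacelike* if $|Du|<1$, and *strictly convex* if $D^2u>0$. It has *asymptotic value* $\varphi$ if $u(x)-|x|-\varphi(x/|x|)\to0$ as $|x|\to\infty$.

Let $X$, $\nu$, $\kappa$ be the position vector, future unit normal and principal curvatures of its graph in $\mathbb R^{n,1}$. As in [WX1], the flow with normal velocity $\sigma_k(\kappa)^{\alpha/k}\nu$ is the equation
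$$u_t=\sqrt{1-|Du|^2}\;\sigma_k(\kappa)^{\alpha/k}.\tag{1}$$
A *self-expander* is a solution of $\sigma_k(\kappa)^{\alpha/k}=-\langle X,\nu\rangle$.

**Theorem.** *Let $\varphi\in C^2(\mathbb S^{n-1})$ be positive. Let $u_0$ be spacelike and strictly convex, with asymptotic value $\varphi$. Suppose that for some constant $C_0$ its graph satisfies*
$$\sigma_k(\kappa)^{\alpha/k}\le -C_0\langle X,\nu\rangle .\tag{2}$$

1. *There is a unique spacelike, strictly convex self-expander $u^\infty$ with asymptotic value $\varphi$.*
2. *Equation (1) has a solution $u\in C^\infty(\mathbb R^n\times[0,\infty))$ with $u(\cdot,0)=u_0$. Each $u(\cdot,t)$ is spacelike and strictly convex, with asymptotic value $A(t)\varphi$.*
3. *For all $t\ge0$,*
$$\sup_{x\in\mathbb R^n}\Big|\frac{u(A(t)x,t)}{A(t)}-u^\infty(x)\Big|\le\frac{\sup|u_0-u^\infty|}{A(t)}.$$

### Previous results

Andrews, Chen, Fang and McCoy [ACFM] treated co-compact hypersurfaces. Part 1 is due to Wang and Xiao [WX2]. Their main theorem in [WX1] gives long-time existence and locally uniform convergence of the rescaled flow, assuming (2) and also $\sigma_k^{\alpha/k}>c_0>0$. I know of no other proof of that theorem.

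Their proof solves Dirichlet problems for the Legendre transform on an exhausting family of balls. This needs tangential, mixed and double normal boundary estimates, and a global $C^2$ estimate. They then prove local gradient, speed and curvature estimates for the graph, the last using inequalities of Li, Ren and Wang for $\sigma_k$. Convergence needs further estimates, uniform in time, and the results of [WX2]. Recent work on the inverse flow [LWY] also proceeds by approximate problems and local estimates.

### What is new

The theorem contains that of [WX1]. It drops the lower bound $c_0$ and gives a global rate. The main contribution is the proof, which has three ingredients.

* **No boundary.** We work with the support function on all of hyperbolic space, and impose the behaviour at infinity by a forcing term supported far away.
* **Estimates from symmetries.** Dilations give the speed bound and convergence, as in Bénilan–Crandall [BC]. For well-behaved initial data, Lorentz boosts give the second derivative bound. This adapts Bedford and Taylor's use of the automorphisms of the ball [BT].
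* **A difference of two solutions as a cutoff.** For general data we subtract a well-behaved solution. The difference is a supersolution of one linearized equation, so it is positive. It is a subsolution of the other, so it serves as a cutoff in Pogorelov's computation. Comparison functions are used as cutoffs in [CW] and, recently, [QY]. The splitting of indices in that computation follows [SUW].

We use no result of [WX1] or [WX2]. The only PDE results quoted in the proof are short-time existence and the Evans–Krylov and Schauder estimates, stated in §2.3.

## 2. Preliminaries

### 2.1 The support function

Let $\mathbb H=\{z=(z',v)\in\mathbb R^{n,1}: v=\sqrt{1+|z'|^2}\}$ be hyperbolic space, with metric $g$. The Klein coordinate $\xi=z'/v$ identifies $\mathbb H$ with the unit ball $B$. For a function $s$ on $\mathbb H$ put
$$R[s]=s\,g-\nabla^2s,\qquad \hat s=s/v\ \text{ (regarded as a function on } B).$$
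Eigenvalues and determinants of $R[s]$ are taken with respect to $g$.

Call $\ell$ *linear* if $\hat\ell$ is affine. Then $R[\ell]=0$; in particular $R[v]=0$. Subtracting from $s$ the linear function tangent to it at a point, and using $\det(g_{ij})=v^{2n+2}$, gives
$$R[s]=-v\,D^2\hat s,\qquad \det(-D^2\hat s)=v^{n+2}\det R[s].\tag{3}$$
We call $s$ *admissible* if it is smooth and $R[s]>0$. In that case $\hat s$ is concave. We say $s$ has *boundary values* $\varphi$ if $\hat s$ extends continuously to $\overline B$ and equals $\varphi$ on $\partial B$.

For $\xi_0\in\partial B$, $\varepsilon>0$ and $N$ large, the affine functions
$$\hat\ell_\pm(\xi)=\varphi(\xi_0)\pm\big(\varepsilon+N(1-\xi\cdot\xi_0)\big)\tag{4}$$
satisfy $\hat\ell_-<\varphi<\hat\ell_+$ on $\partial B$.

Let $u$ be spacelike and strictly convex, with asymptotic value $\varphi$. Then $Du:\mathbb R^n\to B$ is a diffeomorphism, and it is the Gauss map in Klein coordinates. Let $U(\xi)=\sup_x(x\cdot\xi-u(x))$ be the Legendre transform. The support function $s=-\langle X,\nu\rangle$ satisfies $\hat s=-U$. By (3), $R[s]$ is the second fundamental form, while $g$ is the third. So the eigenvalues of $R[s]$ are $1/\kappa_i$.

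Moreover, $s$ has boundary values $\varphi$. Indeed, for $\xi_0\in\partial B$ the function $u(x)-x\cdot\xi_0$ decreases to $\varphi(\xi_0)$ along every ray with direction $\xi_0$. Hence $U=-\varphi$ on $\partial B$. The function $U$ is lower semicontinuous, and $U\le-\hat\ell_-$ by convexity, so $U$ is continuous on $\overline B$.

Conversely, let $s$ be admissible with boundary values $\varphi$, put $U=-\hat s$, and suppose that $DU(B)=\mathbb R^n$. Then $u(x)=\max_{\overline B}(x\cdot\xi-U)$ is spacelike and strictly convex, with support function $s$. Its asymptotic value is $\varphi$, because
$$u(r\xi_0)-r=\max_{\xi\in\overline B}\big(r(\xi_0\cdot\xi-1)-U(\xi)\big)\longrightarrow\varphi(\xi_0)$$
uniformly in $\xi_0\in\partial B$ as $r\to\infty$.

Put $\Phi(R)=\sigma_k(R^{-1})^{\alpha/k}$. Since $u_t=-U_t=s_t/v$ at corresponding points, equation (1) becomes
$$Ps:=s_t-\Phi(R[s])=0 .$$
Self-expanders correspond to solutions of $\Phi(R[s])=s$, or equivalently $P(As)=0$.

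### 2.2 Convexity and the maximum principle

As a function of the eigenvalues $r_1,\dots,r_n>0$, $\Phi$ has the following properties.

* **(F1)** It is smooth, symmetric and homogeneous of degree $-\alpha$, and $a_i:=-\partial_i\Phi>0$.
* **(F2)** It is convex.
* **(F3)** $\Phi(R)\ge c\,(\det R)^{-\alpha/n}$ for some $c>0$.

For (F2), each monomial of $\sigma_k(1/r_1,\dots,1/r_n)$ is log-convex, and sums and positive powers preserve log-convexity. Property (F3) is the arithmetic–geometric mean inequality.

At a diagonal matrix $R$ we have the standard formula
$$D^2\Phi(Y,Y)=\sum_{i,j}\partial_i\partial_j\Phi\;Y_{ii}Y_{jj}+\sum_{i\ne j}\frac{a_j-a_i}{r_i-r_j}\,Y_{ij}^2,\tag{5}$$
with the quotients read as limits when $r_i=r_j$. By symmetry and (F2), the first sum and each quotient are nonnegative. So $\Phi$ is also convex as a function of the matrix $R$.

For admissible $s$, put $a=-D\Phi(R[s])>0$. The linearization of $P$ at $s$ is
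$$L_s\eta=\eta_t+a^{ij}R[\eta]_{ij}=\eta_t-a^{ij}\nabla_i\nabla_j\eta+(\operatorname{tr}a)\,\eta .$$
Note that $L_sv=0$ and $L_s1>0$. Convexity of $\Phi$ gives the inequality on which the proof rests:
$$L_s(s-\bar s)\le Ps-P\bar s\qquad\text{for all admissible } s,\bar s.\tag{6}$$

**Lemma 1.** *Let $\Omega$ be a ball in $\mathbb H$, or all of $\mathbb H$. Suppose $L_s\eta\le0$ in $\Omega\times(0,T]$ and $\eta\le0$ on the parabolic boundary. If $\Omega=\mathbb H$, suppose also that $\eta\le o(v)$ as $v\to\infty$, uniformly in $t$. Then $\eta\le0$.*

*Proof.* Otherwise, for small $\varepsilon>0$, the function $\eta_\varepsilon=\eta-\varepsilon(1+t)v$ has a positive maximum in $\Omega\times(0,T]$. There $\partial_t\eta_\varepsilon\ge0$ and $R[\eta_\varepsilon]\ge0$. This contradicts $L_s\eta_\varepsilon\le-\varepsilon v$. ∎

### 2.3 Standard parabolic theory

**(S1) Short-time existence.** Suppose $p$ and $G$ are bounded together with all their covariant derivatives, and $R[p]\ge cg$ for some $c>0$. Then the problem $Ps=G$, $s(\cdot,0)=p$ has a solution on some $\mathbb H\times[0,T]$. The solution and all its derivatives are bounded, and $R[s]\ge cg/2$.

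This is the usual consequence of linear theory in uniform Hölder spaces. See [Lu, Ch. 8], and [SS] for the linear theory on manifolds of bounded geometry.

**(S2) Evans–Krylov and Schauder estimates** ([K], [Li, Chs. IV, XIV]). Let $s$ be an admissible solution of $Ps=G$ on $\Omega\times[0,T]$, where $\Omega$ is a ball. Suppose
$$|s|\le C,\qquad R[s]\le Cg,\qquad \Phi(R[s])\le C.$$
Then all derivatives of $s$ are bounded on compact subsets of $\Omega\times(0,T]$, in terms of $C$ and the $C^m$ norms of $G$. The bounds extend to compact subsets of $\Omega\times[0,T]$ if they may also depend on the $C^m$ norms of $s(\cdot,0)$.

These estimates apply because (F3) confines $R[s]$ to a compact set of positive matrices, on which the equation is uniformly parabolic and convex.

### 2.4 Boosts

For $b\in\mathbb R^n$ let $Z_b(z)=(vb,\;b\cdot z')$. This is a Killing field of $\mathbb H$, the generator of a Lorentz boost. **Below, $Z$ ranges over all $Z_b$ with $|b|\le1$.** Note that $|Zv|\le v$.

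**Lemma 2.** *If $s>0$ is admissible on $\mathbb H$, then*
$$|\nabla s|\le s,\qquad R[s]\le\big(2s+\max_Z(-ZZs)\big)\,g .$$

*Proof.* By concavity of $\hat s$, the linear function tangent to $s$ at $z$ lies above $s$, so it is positive. Along the geodesic from $z$ in the direction $-\nabla s$ it equals $s(z)\cosh r-|\nabla s(z)|\sinh r$. Hence $|\nabla s|\le s$.

Next, $|Z_b|^2=v^2|b|^2-(b\cdot z')^2\ge|b|^2$. So every unit tangent vector at $z$ is the value of some $Z=Z_b$ with $|b|\le1$. The acceleration in $\mathbb R^{n,1}$ of the orbit of this $Z$ through $z$ is
$$\nabla_ZZ+z=\big((b\cdot z')b,\;v|b|^2\big).$$
Its Minkowski square is $-|b|^2\le0$, so $|\nabla_ZZ|\le1$. Therefore
$$R[s](Z,Z)=s-ZZs+\langle\nabla_ZZ,\nabla s\rangle\le 2s-ZZs.\qquad∎$$

## 3. A forced flow

**Lemma 3.** *Let $p>0$ be admissible and let $q\ge0$ be smooth, both constant outside a compact set. Then*
$$Ps=A'q,\qquad s(\cdot,0)=p$$
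*has an admissible solution on $\mathbb H\times[0,\infty)$, bounded on finite time intervals. For either weight $\omega=1$ or $\omega=v$, the following hold.*

*(a) If $p+q+\Phi(R[p])\le M\omega$, then for $t'\ge t\ge0$*
$$\Big|\frac{s(\cdot,t')}{A(t')}-\frac{s(\cdot,t)}{A(t)}\Big|\le\frac{M\omega}{A(t)},\qquad 0<s\le2MA\omega,\qquad \Phi(R[s])\le s_t\le3MA^{-\alpha}\omega .$$

*(b) If $-ZZp\le M\omega$ and $-ZZq\le M\omega$, then $-ZZs\le MA\omega$.*

*Proof.* We first prove (a) and (b) on the maximal interval of existence given by (S1). Write $L=L_s$. Since $s_t\ge\Phi>0$, we have $s>0$.

(a) Differentiating the equation gives $Ls_t=A''q$, and homogeneity gives $Ls=s_t+\alpha\Phi$. Since $A^{1+\alpha}A''=-\alpha A'$,
$$L\big(A^{1+\alpha}s_t-s\big)=\alpha\,(s_t-\Phi-A'q)=0 .$$
At $t=0$ the function $A^{1+\alpha}s_t-s$ equals $\Phi(R[p])+q-p$. So Lemma 1 gives
$$|A^{1+\alpha}s_t-s|\le M\omega,\qquad\text{that is,}\qquad |\partial_t(s/A)|\le M\omega\,A'/A^2 .$$
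Integration gives the first two estimates. The third follows from $A^{1+\alpha}s_t\le s+M\omega$.

(b) For $h>0$ put $\delta_hf=2f-f\circ e^{hZ}-f\circ e^{-hZ}$. Since $|Z\omega|\le\omega$, Taylor's formula bounds both $\delta_hp$ and $\delta_hq$ above by $h^2e^hM\omega$. The maps $e^{\pm hZ}$ are isometries, so $s\circ e^{\pm hZ}$ solves the equation with $q\circ e^{\pm hZ}$ in place of $q$. Applying (6) twice,
$$L\,\delta_hs\le A'\,\delta_hq\le L\big(h^2e^hMA\omega\big).$$
By Lemma 1, $\delta_hs\le h^2e^hMA\omega$. Divide by $h^2$ and let $h\to0$.

Finally, the hypotheses of (a) and (b) hold with $\omega=1$ for some $M$ and all $Z$. With Lemma 2, this bounds $s$, $R[s]$ and $\Phi(R[s])$ uniformly on $\mathbb H$ over finite time intervals. By (S2) on unit balls, all derivatives stay bounded. So (S1) continues the solution for all time. ∎

## 4. Approximation, tame data and self-expanders

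A *datum* is an admissible function $s_0$ with boundary values $\varphi$ and $\Phi(R[s_0])\le Cv$. Since $\hat s_0$ is concave and bounded,
$$(\min\varphi)\,v\le s_0\le Cv.$$
Thus (2) says exactly that the support function of $u_0$ is a datum. A datum is *tame* if $-ZZs_0\le Cv$ for all $Z$. In what follows, constants are independent of the index $j$.

Fix smooth nondecreasing functions $\chi,\theta$ on $[0,\infty)$ with $0\le\theta\le\chi$, such that:

* $\chi$ is concave, $\chi(r)=r$ on $[0,2]$, and $\chi$ is constant on $[3,\infty)$;
* $\theta=0$ on $[0,1]$, and $\theta=\chi$ on $[2,\infty)$.

Given a datum $s_0$ and an integer $j\ge1$, put
$$p_j=j\,\chi(s_0/j),\qquad q_j=j\,\theta(s_0/j).$$
These functions are constant outside a compact set, and $0\le q_j\le p_j\le s_0$. **On any given compact set, $p_j=s_0$ and $q_j=0$ for large $j$.**

Concavity gives $1=\chi(1)\le\chi(r)+(1-r)\chi'(r)$. Hence, with $r=s_0/j$,
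$$R[p_j]=\chi'R[s_0]+j(\chi-r\chi')\,g-j^{-1}\chi''\,ds_0\otimes ds_0\ \ge\ \chi'R[s_0]+(1-\chi')\,g .$$
So $p_j$ is admissible, and $\Phi(R[p_j])\le\max\{\Phi(R[s_0]),\Phi(g)\}\le Cv$.

Let $s^j$ be the solution given by Lemma 3 for $(p_j,q_j)$. Lemma 2 and Lemma 3(a), with $\omega=v$, give
$$|\nabla s^j|\le s^j\le CAv,\qquad 0<\Phi(R[s^j])\le s^j_t\le CA^{-\alpha}v.\tag{7}$$
After passing to a subsequence, $s^j$ converges locally uniformly on $\mathbb H\times[0,\infty)$ to a function $s$ with $s(\cdot,0)=s_0$. We call $s$ a *limit flow* from $s_0$.

**Lemma 4.** *The function $s(\cdot,t)/A(t)$ has boundary values $\varphi$, attained uniformly in $t$.*

*Proof.* Take $\ell_\pm$ from (4). Since $s_0<\ell_+$ outside a compact set, there is a constant $m\ge1$ with $s_0+\Phi(g)\le\ell_++m$. Then
$$P\big(A(\ell_++m)\big)=A'\big(\ell_++m-m^{-\alpha}\Phi(g)\big)\ge A's_0\ge Ps^j .$$
By (6) and Lemma 1, $s^j\le A(\ell_++m)$.

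For the lower bound, $s^j_t\ge A'q_j$ and $p_j\ge q_j$ give $s^j\ge Aq_j$. On the boundary of the bounded set $\{s_0<2j\}$ we have $q_j=s_0\ge\ell_-$. So the concave function $\hat s^j-A\hat\ell_-$ is nonnegative on that boundary, and hence on the whole set.

In the limit, $\hat\ell_-\le\hat s/A\le\hat\ell_++m/v$. Since $\xi_0$ and $\varepsilon$ in (4) are arbitrary, the lemma follows. ∎

**Lemma 5.** *If $s_0$ is tame, then $s$ is a smooth admissible solution of $Ps=0$ on $\mathbb H\times[0,\infty)$, with $-ZZs\le CAv$ and $R[s]\le CAv\,g$.*

*Proof.* For $|h|\le1$, the function $f(h)=s_0(e^{hZ}z)$ satisfies $0<f\le Cv(z)$ and $f''\ge-Cv(z)$. Taylor's formula at $h=\pm1$ then gives $|Zs_0|\le Cv$. Now
$$-ZZq_j=-\theta'\,ZZs_0-j^{-1}\theta''\,(Zs_0)^2\le Cv,$$
because $0\le\theta'\le C$, and $v\le Cj$ wherever $\theta''\neq0$. The same bound holds for $p_j$.

Lemma 3(b) gives $-ZZs^j\le CAv$, and Lemma 2 gives $R[s^j]\le CAv\,g$. By (7) and (S2), $s^j\to s$ smoothly on compact sets. The limit is admissible by (F3). ∎

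**Proposition 6.** *For every positive $\varphi\in C^2(\mathbb S^{n-1})$ and every $\mu>0$, there is a tame datum $w$ with $\Phi(R[w])=\mu w$.*

*Proof.* It suffices to treat $\mu=1$. Indeed, if $w$ is a solution for $\mu=1$ with boundary values $\lambda\varphi$, then $w/\lambda$ is a solution for $\mu=\lambda^{1+\alpha}$ with boundary values $\varphi$.

We first find one tame datum. Extend $\varphi$ to a $C^2$ function on $\mathbb R^n$, let $\rho$ be a mollifier, and put
$$\phi(\xi)=\int\varphi\big(\xi+(1-|\xi|^2)y\big)\rho(y)\,dy+N(1-|\xi|^2).$$
Then $\phi\in C^\infty(B)\cap C^2(\overline B)$, $\phi=\varphi$ on $\partial B$, and $\phi$ is concave for large $N$. The function $s_0=1+v\phi$ has $R[s_0]\ge g$, so it is a datum. It is tame, as one sees by applying twice the identity
$$Z_b(v\phi)=v\,\big(b\cdot D\phi+(b\cdot\xi)(\phi-\xi\cdot D\phi)\big).$$

Let $s$ be a limit flow from $s_0$. By the first estimate of Lemma 3(a), $\hat s/A$ converges uniformly on $B$ as $t\to\infty$. Call the limit $\hat w$. Then $w=v\hat w$ has boundary values $\varphi$. Consider the rescaled solutions
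$$s_{(\tau)}(z,t)=A(\tau)^{-1}\,s\big(z,\ \tau+A(\tau)^{1+\alpha}t\big).\tag{8}$$
They satisfy $Ps_{(\tau)}=0$. Since $A(\tau+A(\tau)^{1+\alpha}t)=A(\tau)A(t)$, they obey the bounds of (7) and Lemma 5 with the same constants, and they converge to $A(t)w$ as $\tau\to\infty$.

By (S2), the convergence is locally smooth for $t>0$. So $w$ is a tame datum and $P(Aw)=0$, which means $\Phi(R[w])=w$. ∎

## 5. General data

**Proposition 7.** *A limit flow $s$ from any datum $s_0$ is a smooth admissible solution of $Ps=0$ on $\mathbb H\times[0,\infty)$.*

*Proof.* We have $\Phi(R[s_0])\le C_0s_0$ for some $C_0$. Take $w$ from Proposition 6 with $\mu>C_0$. Let $\bar s$ be a limit flow from $w$; it is a smooth solution by Lemma 5. Fix $T>0$. By Lemma 4,
$$s-\bar s=o(v)\quad\text{as } v\to\infty,\ \text{uniformly on }[0,T].\tag{9}$$

**Step 1: $w<s_0$.** Suppose not. The ratio $w/s_0$ tends to $1$ at infinity, so it attains a maximum $m\ge1$ at some point. There $R[w]\ge mR[s_0]\ge R[s_0]$, and hence
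$$\mu w=\Phi(R[w])\le C_0s_0\le C_0w.$$
This contradicts $\mu>C_0$.

**Step 2: $\bar s<s$.** For $c>1$ let $\zeta=(c-v)_+$. Writing $\bar a$ for the coefficients of $L_{\bar s}$, we have
$$L_{\bar s}(\zeta^3)=(\zeta^3+3\zeta^2v)\operatorname{tr}\bar a-6\zeta\,\bar a(\nabla v,\nabla v).$$
On $\{v\le c\}\times[0,T]$ the tensor $\bar a$ is bounded and uniformly positive. Since $|\nabla v|^2=v^2-1$, the right side is negative where $\zeta>0$ is small. It is therefore at most $N\zeta^3$ everywhere, for some $N$.

So $\psi=\delta e^{-Nt}\zeta^3$ satisfies $L_{\bar s}\psi\le0$. By Step 1 we can choose $\delta>0$ with $w+\delta\zeta^3\le s_0$. By (6), $L_{\bar s}(\bar s-s^j)\le-A'q_j\le0$.

Given $\varepsilon>0$, (9) lets us apply Lemma 1 to $\bar s+\psi-s^j-\varepsilon v$ on any sufficiently large ball, once $j$ is large. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $s\ge\bar s+\psi$. Since $c$ is arbitrary, $s>\bar s$ on $\mathbb H\times[0,T]$.

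**Step 3: Pogorelov's estimate.** Let $K\subset\mathbb H$ be compact. By Step 2 there is $\varepsilon>0$ with $s-\bar s>2\varepsilon v$ on $K\times[0,T]$. By (9) there is a ball $\Omega\supset K$ with $s-\bar s<\varepsilon v$ on $\partial\Omega\times[0,T]$. Put
$$\eta=s^j-\bar s-\varepsilon v .$$
For large $j$ the following hold:

* $\eta>\varepsilon$ on $K\times[0,T]$, and $\eta<0$ on $\partial\Omega\times[0,T]$;
* $p_j=s_0$ and $q_j=0$ in $\Omega$, so $L_{s^j}\eta\le0$ there by (6);
* $|\eta|$, $|\nabla\eta|$ and $\Phi(R[s^j])$ are bounded on $\Omega\times[0,T]$ independently of $j$, by (7).

Write $R=R[s^j]$. Maximize $e^{-t}\eta_+^2\,R(e_1,e_1)$ over $\overline\Omega\times[0,T]$ and unit vectors $e_1$. We claim that the maximum is bounded independently of $j$. This is clear if it is attained at $t=0$.

Otherwise it is attained at a point of $\Omega\times(0,T]$ where $\eta>0$. Complete $e_1$ to an orthonormal basis in which $R=\operatorname{diag}(r_1,\dots,r_n)$, so that $r_1$ is the largest eigenvalue. Extend the basis by parallel transport along radial geodesics. Put $\mathcal T=\sum a_i$ and $\mathcal L=\partial_t-\sum a_i\nabla_i\nabla_i$. Then $\mathcal L\eta\le-\mathcal T\eta$.

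In curvature $-1$, the Ricci identity shows that $\nabla R$ is totally symmetric and that
$$\nabla_1\nabla_1R_{ii}=\nabla_i\nabla_iR_{11}+r_1-r_i.$$
Let $Q=D^2\Phi(\nabla_1R,\nabla_1R)$. From $\partial_tR_{11}=\Phi-\nabla_1\nabla_1\Phi$ and $\sum a_ir_i=\alpha\Phi$ we obtain
$$\mathcal LR_{11}=(1-\alpha)\Phi+\mathcal Tr_1-Q\le\mathcal Tr_1-Q .$$
At the maximum point $\nabla_iR_{11}=-2r_1\eta_i/\eta$, and therefore
$$0\le\mathcal L\big(\log R_{11}+2\log\eta-t\big)\le-\mathcal T-\frac Q{r_1}+6\sum_i\frac{a_i\eta_i^2}{\eta^2}-1 .\tag{10}$$

Let $J=\{i:a_i>4a_1\}$. For $i\in J$ we have $0<r_i<r_1$ and $a_i-a_1\ge\frac34a_i$. Since $\nabla_1R_{1i}=\nabla_iR_{11}$, formula (5) gives
$$\frac Q{r_1}\ge\frac2{r_1}\sum_{i\in J}\frac{a_i-a_1}{r_1-r_i}\,(\nabla_iR_{11})^2\ge6\sum_{i\in J}\frac{a_i\eta_i^2}{\eta^2}.$$
For $i\notin J$ we have $a_i\le4a_1\le4\alpha\Phi/r_1$. So (10) yields
$$\eta^2r_1\le24\,\alpha\,\Phi\,|\nabla\eta|^2\le C,$$
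which proves the claim.

Thus $R[s^j]\le Cg$ on $K\times[0,T]$. Since $K$ and $T$ are arbitrary, (7) and (S2) show that $s^j\to s$ smoothly on compact subsets of $\mathbb H\times[0,\infty)$. The limit is admissible by (F3). ∎

## 6. Entire graphs and the proof of the theorem

It remains to check that our support functions describe graphs over all of $\mathbb R^n$.

**Lemma 8.** *Let $s$ be admissible, with $C^2$ boundary values and $\Phi(R[s])\le Cv$. Then $U=-\hat s$ satisfies $DU(B)=\mathbb R^n$.*

*Proof.* By (F3) and $\alpha\ge1$, we have $\det R[s]\ge cv^{-n}$ for some $c>0$. So (3) gives
$$\det D^2U\ge cv^2=\frac{c}{1-|\xi|^2}.\tag{11}$$
Let $x\in\mathbb R^n$. It suffices to show that the minimum of $U-x\cdot\xi$ over $\overline B$ is not attained on $\partial B$. Suppose that it is. Rotate and subtract an affine function, so that $U\ge0$ and $U(0,\dots,0,1)=0$. Use coordinates $(y,h)$ defined by $\xi=(y,1-h)$, with $y\in\mathbb R^{n-1}$.

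The boundary values are $C^2$, so $U\le C|y|^2$ on $\partial B$ near $(y,h)=(0,0)$. By convexity, $U(0,h)/h$ decreases to some $m\ge0$ as $h\downarrow0$. The convex function $V=U-mh$ therefore satisfies (11), together with
$$V\le C|y|^2\ \text{ on }\partial B\text{ near }(0,0),\qquad 0\le V(0,h)=o(h).$$

Fix $0<\varepsilon\le\frac14$. For small $d>0$ consider the ellipsoid
$$E=\{\Theta\le1\},\qquad \Theta=\frac{|y|^2}{\varepsilon d}+\frac{(h-2d)^2}{d^2}.$$
Each $(y,h)\in E$ is the midpoint of a point $(2y,h_1)\in\partial B$, with $h_1\le4|y|^2\le d$, and the point $(0,2h-h_1)$, with $d\le 2h-h_1\le6d$. Hence $E\subset B$, and convexity gives
$$V\le2C\varepsilon d+o(d)\quad\text{on }E.$$

On $E$ we have $1-|\xi|^2\le6d$. Put $\lambda=c_1\varepsilon^{1-1/n}d$, where $c_1>0$ is fixed with $(2c_1)^n<c/6$. Then
$$\det D^2(\lambda\Theta)=(2c_1)^n/d<\det D^2V\quad\text{on }E.$$
So $V-\lambda\Theta$ has no interior maximum in $E$. Comparing the centre of $E$ with its boundary, we get
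$$0\le V(0,2d)\le\max_{\partial E}V-\lambda\le\big(2C\varepsilon-c_1\varepsilon^{1-1/n}\big)d+o(d).$$
This is false if we choose first $\varepsilon$ and then $d$ small. ∎

**Proof of the Theorem.** Let $s_0$ be the support function of $u_0$, and let $s$ be a limit flow from it. By Proposition 7, $s$ is a smooth admissible solution of $Ps=0$. By Lemma 4 and (7), $s(\cdot,t)$ has boundary values $A(t)\varphi$ and satisfies $\Phi(R[s])\le Cv$.

Lemma 8 and §2.1 now give the solution $u$ of part 2. It is jointly smooth in $(x,t)$ by the inverse function theorem. In the same way, the function $s_\infty$ given by Proposition 6 with $\mu=1$ yields a self-expander $u^\infty$ with asymptotic value $\varphi$.

The Legendre transform preserves uniform distance, so
$$M:=\sup|u_0-u^\infty|=\sup|\hat s_0-\hat s_\infty|<\infty.$$
Both $s$ and $As_\infty$ solve $P=0$, and their difference is $o(v)$ uniformly on finite time intervals. By (6) and Lemma 1, applied in both directions,
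$$|s-As_\infty|\le Mv .$$
Transforming back gives $|u(x,t)-A(t)u^\infty(x/A(t))|\le M$, which is part 3.

Finally, let $w$ be the support function of another self-expander as in part 1. The same comparison gives $A(t)|w-s_\infty|\le Cv$ for all $t$. Hence $w=s_\infty$. ∎

## 7. Two remarks

**Other speeds.** The proof uses only (F1)–(F3) and $\alpha\ge1$. The theorem therefore holds for every speed with these properties. Examples are $(\sum\kappa_i^p)^{\alpha/p}$ with $p>0$, and products of positive powers of the $\sigma_k$ with total degree $\alpha$.

**Smooth convergence.** One further quoted result upgrades part 3 to convergence in $C^\infty_{\rm loc}$. The small perturbation theorem [W, Cor. 1.2] concerns a parabolic equation that is smooth and uniformly parabolic near the jets of a smooth solution. It states that any solution sufficiently close to that solution in $C^0$ is close to it in $C^2$ on a smaller cylinder.

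The rescalings (8) of $s$ converge locally uniformly to $As_\infty$, and their speeds are locally bounded by (7). We may therefore truncate $\Phi$ at a large constant and extend it by that constant outside the positive cone. The small perturbation theorem then applies, and (S2) gives bounds for all higher derivatives.
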